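\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\Bclass}{\mathscr B}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\wT}{\widetilde T}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}

\title{Balanced metrics on compact normal spaces}
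\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which compact normal complex spaces are balanced. Such a space admits a smooth, closed, strictly positive $(n-1,n-1)$-form if and only if its regular locus carries no nonzero positive current which is the $(1,1)$-component of a boundary. In particular, balancedness is preserved by all isomorphisms in codimension one. When the singularities are rational in codimension two, we prove that the space is balanced as soon as it has a balanced resolution. This is the converse of a theorem of Fu--Xia, and it extends the bimeromorphic invariance theorem of Alessandrini--Bassanelli to singular spaces. The main new ingredient is that strict transforms of positive $\partial\dbar$-closed $(1,1)$-currents on compact normal spaces remain $\partial\dbar$-closed. The condition in codimension two cannot be dropped in any dimension.
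\end{abstract}

\maketitle

\section{Introduction}

Balanced metrics on a complex manifold of dimension $n\geq2$ are the Hermitian metrics $\omega$ with
\[
\dd\omega^{n-1}=0.
\]
Two theorems govern their existence in the compact case. By Michelsohn~\cite{Michelsohn}, the only obstruction is a positive current which is the $(1,1)$-component of a boundary. By Alessandrini--Bassanelli~\cite{AB95,AB96}, their existence is a bimeromorphic invariant.

Fu--Meng--Xia~\cite{FMX} proposed two versions of this notion for a compact singular space. The space is \emph{balanced} if it carries a smooth, closed, strictly positive $(n-1,n-1)$-form, and it is in the \emph{class $\Bclass$} if it has a balanced resolution. Fu--Xia~\cite{FX} recently proved that the first property implies the second. They also observed that a surface of Grauert violates the converse, so that the theorem of Alessandrini--Bassanelli fails for arbitrary singular targets. This leaves the existence problem: which singular spaces are balanced? We answer this question for all normal spaces.

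\begin{theorem}\label{thm:criterion}
Let $X$ be a compact normal complex space of pure dimension $n\geq2$, and let $S\supset X_{\sing}$ be an analytic subset of codimension at least two. The following are equivalent.
\begin{enumerate}
\item $X$ is balanced.
\item The manifold $X\setminus S$ carries no nonzero positive $(1,1)$-current which is the $(1,1)$-component of a boundary in $X\setminus S$.
\item $X$ has a balanced form $\Phi+\ii\partial\dbar\Theta$, where $\Phi$ has compact support in $X\setminus S$ and $\Theta$ is smooth on $X$.
\end{enumerate}
\end{theorem}

No growth condition near $S$ is imposed in (2), either on the current or on its primitive.

We say that $X$ is \emph{rational in codimension two} if, for a resolution $\pi:M\to X$, the support of $R^1\pi_*\OO_M$ has codimension at least three. This holds for rational singularities, and hence for klt singularities. It also holds for arbitrary normal singularities of codimension at least three.

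\begin{theorem}\label{thm:descent}
Let $X$ be a compact normal complex space of pure dimension $n\geq2$ which is rational in codimension two. Then $X$ is balanced if and only if $X\in\Bclass$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $X$ and $X'$ be bimeromorphic compact normal spaces of pure dimension $n\geq2$.
\begin{enumerate}
\item If they are isomorphic in codimension one, or if both are rational in codimension two, then $X$ is balanced if and only if $X'$ is.
\item If $X'$ is a K\"ahler manifold and $X$ is rational in codimension two, then $X$ is balanced.
\end{enumerate}
\end{corollary}

Thus balancedness, unlike the K\"ahler property, survives all flips and flops and all bimeromorphic contractions between klt spaces. Complete toric varieties and Moishezon spaces with rational singularities are balanced. So are normal Moishezon spaces of dimension at least three with isolated singularities, although Grauert's example shows that this is false for surfaces. In Corollary~\ref{cor:cone} we also determine the balanced cone in the situation of Theorem~\ref{thm:descent}.

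The ``only if'' part of Theorem~\ref{thm:descent} is the theorem of Fu--Xia. The ``if'' part is due to Alessandrini--Bassanelli when $X$ is smooth, and for surfaces it goes back to Fujiki~\cite{Fujiki}. In higher dimensions, the closest existence results on singular spaces that we know are of a different kind. Fu--Li--Yau~\cite{FLY} constructed balanced metrics with conical singularities on nodal Calabi--Yau threefolds, and Pan~\cite{Pan} constructed bounded Gauduchon metrics on the regular locus of any compact variety.

The proofs have to overcome two difficulties. First, the Hahn--Banach theorem produces an obstructing current on $X$, and this current must be lifted to $M$. For smooth $X$, the lifting is done in~\cite{AB95}; see also~\cite{AB03}, and~\cite{DS} for compact K\"ahler manifolds. On a singular space there is no local regularization of positive currents to start from. We dominate the current locally by means of finite projections, and obtain a strict transform $\wT$ with $\ii\partial\dbar\wT\leq0$. A negativity lemma with variable coefficients then expresses the defect through global plurisubharmonic functions on the exceptional divisors. These functions are constant, so the defect vanishes.

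Second, an Aeppli class on $M$ which vanishes outside the exceptional divisor need not be a combination of exceptional classes. The discrepancy is the polar part of a closed meromorphic $2$-form. We show that smooth forms on $X$ never detect this polar part, which gives Theorem~\ref{thm:criterion}. We then show that it vanishes as soon as it vanishes on general surface sections, which gives Theorem~\ref{thm:descent}.

Section~\ref{sec:prelim} collects known facts on currents and fixes a resolution. Sections~\ref{sec:domination} and~\ref{sec:negativity} prove the local domination statement and the negativity lemma, and Section~\ref{sec:strict} deduces the theorem on strict transforms. Sections~\ref{sec:aeppli} and~\ref{sec:poles} study the polar parts. The main results are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:example} we exhibit the obstructing current on Grauert's surface and conclude that Theorem~\ref{thm:descent} needs its hypothesis in every dimension.

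\section{Pluriclosed currents and log resolutions}\label{sec:prelim}

Our conventions for forms are those of~\cite{FMX,FX}. A smooth form on a reduced space is locally induced by an ambient smooth form, and is determined by its restriction to the regular locus. An $(n-1,n-1)$-form is strictly positive if it has local ambient representatives which are positive on every complex $(n-1)$-plane.

We write $\ddc=\frac{\ii}{2\pi}\partial\dbar$ and call a current \emph{pluriclosed} if it is $\ddc$-closed. A real $(1,1)$-current is \emph{Aeppli exact} if it is the $(1,1)$-component of a boundary, that is, if it equals $(\dd\theta)^{1,1}$ for a real current $\theta$ of degree one. On a manifold, Bott--Chern and Aeppli cohomology, with or without compact supports, can be computed by forms or by currents. On a compact $n$-manifold, $H_{BC}^{n-1,n-1}$ is dual to $H_A^{1,1}$, and on a ball every real pluriclosed $(1,1)$-form is Aeppli exact; see~\cite{Schweitzer}. We denote by $\|T\|$ the mass measure of a positive current, and by $\wT$ its extension by zero.

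\begin{theorem}[{\cite{Skoda,AB93,Bassanelli}; see also \cite[Theorem~1.3]{DS}}]\label{thm:known}
Let $Z$ be an analytic subset of a complex manifold $W$.
\begin{enumerate}
\item A positive pluriclosed current of bidimension $(p,p)$ on $W$ has no mass on $Z$ if $\dim Z<p$.
\item If $Z$ is smooth of dimension $p$, the restriction of such a current to $Z$ is $f[Z]$, where $f\geq0$ is plurisubharmonic on $Z$.
\item If $T$ is a positive pluriclosed current on $W\setminus Z$ with locally finite mass near $Z$, then $\ddc\wT\leq0$. If $T$ is closed, so is $\wT$.
\end{enumerate}
\end{theorem}

From now on, $X$ and $S$ are as in Theorem~\ref{thm:criterion}. We may assume that $X$ is connected, and we put $X^\circ=X\setminus S$. By resolution of singularities~\cite{BM}, there is a composition of blowups
\[
\pi:M\longrightarrow X
\]
which is an isomorphism over $X^\circ$, such that $M$ is smooth and $E=\pi^{-1}(S)=\bigcup_jE_j$ is a simple normal crossing divisor. We identify $X^\circ$ with $M\setminus E$. The nonempty intersections $E_{j_1}\cap\dots\cap E_{j_p}$ are the \emph{strata} of $E$; after further blowups we may assume that they are connected. There is a divisor
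\[
A=\sum_ja_jE_j,\qquad a_j>0,
\]
such that $-A$ is $\pi$-ample. In particular, the fibers of $\pi$ are projective, and $\OO_M(-A)$ has a metric of positive curvature over a neighborhood of each point of $X$.

Let $B$ be the image of a stratum. We denote by $B^\circ$ the set of smooth points $b$ of $B$ with the following property: every stratum $Z$ with $b\in\pi(Z)$ satisfies $\pi(Z)\supset B$, and if $\pi(Z)=B$, then $Z\to B$ is a submersion over $b$. By generic smoothness, $B\setminus B^\circ$ is a proper analytic subset of $B$.

Finally, fix a smooth convex function $\kappa$ with $\kappa(x)=0$ for $x\leq-1$ and $\kappa(x)=x$ for $x\geq1$. For a function $u$ with values in $[-\infty,\infty)$, set
\[
u_{[s]}:=\kappa(u+s)-s.
\]
This is a regularization of $\max(u,-s)$.

\section{Local domination of positive currents}\label{sec:domination}

\begin{definition}
Let $Y$ be a normal space of dimension $n$, and let $Z\supset Y_{\sing}$ be analytic of codimension at least two. A positive $(1,1)$-current $T$ on $Y\setminus Z$ is \emph{pluriclosed across $Z$} if
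\[
\langle T,\ddc\Theta\rangle=0
\]
for every smooth compactly supported $(n-2,n-2)$-form $\Theta$ on $Y$ such that $\ddc\Theta$ vanishes near $Z$.
\end{definition}

Such a current is pluriclosed on $Y\setminus Z$. Every positive Aeppli exact current on $Y\setminus Z$ is pluriclosed across $Z$.

The next two lemmas are variants of estimates in~\cite{AB93,AB95,DS}, and we include their proofs. Let $\BB\subset\C^n$ be a ball with Euclidean K\"ahler form $\beta$.

\begin{lemma}\label{lem:hartogs}
Let $Z\subset\BB$ be analytic of codimension at least two, and let $T$ be a positive current on $\BB\setminus Z$ which is pluriclosed across $Z$. Let $u$ be plurisubharmonic on $\BB$, smooth outside $Z$, and equal to $-\infty$ on $Z$. Then each point of $Z$ has a neighborhood $W$ with
\begin{equation}\label{eq:hartogs}
\int_{W\setminus Z}T\wedge\ddc u\wedge\beta^{n-2}\leq C\|T\|(L),
\end{equation}
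where $W$, $C$ and the compact set $L\subset\BB\setminus Z$ do not depend on $T$. Moreover, $\wT$ exists and is pluriclosed on $\BB$.
\end{lemma}

\begin{proof}
Choose linear coordinates centered at the given point such that the origin is isolated in the intersection of $Z$ with each coordinate $2$-plane. For one such plane, write $z=(t,w)\in\C^{n-2}\times\C^2$. Choose small $r,\delta>0$ such that
\[
L=\{|t|\leq\delta,\ r\leq|w|\leq2r\}
\]
misses $Z$. Let $\zeta(w)\geq0$ be a cutoff function supported in $\{|w|<2r\}$ and equal to $1$ near $\{|w|\leq r\}$. Let $\psi(t)\geq0$ be a form of top degree in $t$, supported in $\{|t|<\delta\}$ and positive at $0$.

The form $\ddc(\zeta u_{[s]}\psi)$ vanishes near $Z$, so $T$ annihilates it. On $L$ it is independent of $s$ for large $s$. Hence
\[
\int_{\{|w|<r\}}T\wedge\ddc u_{[s]}\wedge\psi\leq C\|T\|(L).
\]
Letting $s\to\infty$ and summing over the coordinate planes gives~\eqref{eq:hartogs}.

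Now take $u=|z|^2+\log\sum|f_i|^2$, where the $f_i$ are local equations of $Z$. Then~\eqref{eq:hartogs} shows that $T$ has locally finite mass. By Theorem~\ref{thm:known}, the current $-\ddc\wT$ is positive and supported on $Z$. It annihilates each of the forms $\zeta\psi$, since $\ddc(\zeta\psi)$ vanishes near $Z$. It is therefore zero near the origin.
\end{proof}

\begin{lemma}\label{lem:pullback}
Let $g:U\to\BB$ be a proper, generically finite holomorphic map from an $n$-manifold. If $T_\nu$ are smooth positive pluriclosed $(1,1)$-forms on $\BB$ whose masses are locally uniformly bounded, then the same holds for $g^*T_\nu$.
\end{lemma}

\begin{proof}
The conclusion makes sense for any holomorphic map of $n$-manifolds. It is local on the source and stable under composition. We first check it for
\[
h(z)=(z_1,z_1z_2,z_3,\dots,z_n).
\]
If $u=\log(|z_1|^2+|z_2|^2)$, then $h^*(\beta+\ddc u)$ extends from $\{z_1\neq0\}$ to a K\"ahler form. Since $(\ddc u)^2=0$ outside $\{z_1=z_2=0\}$, the required bound follows from~\eqref{eq:hartogs}. The standard charts of a blowup with smooth center are compositions of such maps, so the conclusion holds for these blowups.

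By Hironaka's flattening theorem~\cite{Hironaka} and principalization, after shrinking $\BB$ there is a composition $\BB'\to\BB$ of blowups with smooth centers such that the strict transform $U'\subset U\times_\BB\BB'$ is finite over $\BB'$. The masses of the $T_\nu$ are locally bounded on $\BB'$. Over a small ball $W\subset\BB'$, embed $U'$ in $W\times\C^r$ by functions $w_1,\dots,w_r$. Let $\beta_0$ be the Euclidean form of $W$, and put $\beta_i=\beta_{i-1}+\ddc|w_i|^2$. For a cutoff function $\chi$ on $W$, we have on $U'$
\[
\ddc(\chi^2|w_i|^2)\geq\tfrac12\chi^2\ddc|w_i|^2-C\beta_0.
\]
Stokes' theorem on $U'$ gives
\[
\int\chi^2\,T_\nu\wedge\ddc|w_i|^2\wedge\beta_{i-1}^{n-2}
\leq2C\int_{\Supp\chi}T_\nu\wedge\beta_{i-1}^{n-1}.
\]
As $(\ddc|w_i|^2)^2=0$, induction on $i$ shows that $T_\nu\wedge\beta_r^{n-1}$ has locally bounded mass on $U'$. The map $U'\to U$ is a proper modification, and the pullback of a Hermitian form on $U$ is locally dominated by a multiple of $\beta_r$. The lemma follows.
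\end{proof}

\begin{proposition}\label{prop:domination}
Let $T$ be a positive current on $X^\circ$ which is pluriclosed across $S$. Every $x\in X$ has a neighborhood $V$ such that $U=\pi^{-1}(V)$ carries a positive $(1,1)$-current $P$ which annihilates all closed test forms and satisfies $P\geq T$ on $U\setminus E$.
\end{proposition}

\begin{proof}
Embed a neighborhood of $x$ in $\C^N$. At any given smooth point, almost every linear projection $p:\C^N\to\C^n$ is unramified. By Fubini's theorem, the ramification locus of $p$ in $X^\circ$ is $\|T\|$-null for almost every $p$. Choose such a $p$ for which $x$ is isolated in its fiber. It induces a finite surjective map $p:V\to\BB$ on some neighborhood $V$ of $x$.

Set $Z=p(S\cap V)$. The current $p_*T$ on $\BB\setminus Z$ is pluriclosed across $Z$. By Lemma~\ref{lem:hartogs}, it extends to a positive pluriclosed current $T_0$ on $\BB$. Shrink $\BB$ and $V$ slightly, and regularize $T_0$ by convolution. By Lemma~\ref{lem:pullback}, a subsequence of the pullbacks of these regularizations under $p\circ\pi$ converges to a positive current $P$. The regularizations are Aeppli exact, so $P$ annihilates closed test forms.

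On any open subset of $V\setminus p^{-1}(Z)$ on which $p$ is biholomorphic, we have $P=p^*T_0\geq T$. By the choice of $p$ and Theorem~\ref{thm:known}(1), these open sets cover $V\setminus S$ up to a $\|T\|$-null set.
\end{proof}

In particular, $P$ is pluriclosed, and $T$ has finite mass on $M$.

\section{A negativity lemma for currents}\label{sec:negativity}

Let $B$ be the image of a component of $E$, put $k=n-1-\dim B\geq1$, and let $b\in B^\circ$. Choose a small neighborhood $V$ of $b$ which meets only those images of strata that contain $b$. We may assume that $\Delta=B\cap V$ is a coordinate ball in $B^\circ$, that there is a holomorphic retraction $V\to\Delta$, and that $\OO_M(-A)$ has a positive curvature form $\omega$ on $U=\pi^{-1}(V)$. Let
\[
t:U\longrightarrow\Delta
\]
be the composition of $\pi$ with the retraction.

Denote by $D_1,\dots,D_r$ the connected components of the sets $E_j\cap U$ with $\pi(E_j)=B$, and by $a'_i$ the coefficient of $D_i$ in $A$. Each $D_i\to\Delta$ is a proper submersion with connected fibers $F_{i,y}$ of dimension $k$. Any other $E_j$ meeting $U$ has $\dim\pi(E_j)>\dim B$ and intersects the $F_{i,y}$ properly. The numbers
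\[
q_{im}=\int_{F_{m,y}}c_1(D_i)\wedge\omega^{k-1}
\]
do not depend on $y$. For $i\neq m$, both $q_{im}$ and $q_{mi}$ equal the integral of $\omega^{k-1}$ over $F_{i,y}\cap F_{m,y}$. Consequently,
\begin{equation}\label{eq:q}
q_{im}=q_{mi}\geq0\quad(i\neq m),\qquad
\sum_mq_{im}a'_m\leq\int_{F_{i,y}}c_1(A)\wedge\omega^{k-1}<0.
\end{equation}

If $Q$ is a real pluriclosed $(1,1)$-current on $U$ and $\alpha$ is a smooth representative of its Aeppli class, define
\[
\deg_iQ\,(y)=\int_{F_{i,y}}\alpha\wedge\omega^{k-1},\qquad y\in\Delta.
\]
Fiber integration commutes with $\ddc$, so this function is pluriharmonic. By Stokes' theorem it does not depend on $\alpha$ or $\omega$. In particular, it is compatible with shrinking $V$. Functions on $\Delta$ will also be regarded as functions on the $D_i$.

\begin{lemma}\label{lem:negativity}
With this notation, the following hold.
\begin{enumerate}
\item If $Q$ annihilates all closed test forms, then $\deg_iQ=0$ for all $i$.
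\item The matrix $(q_{im})$ is invertible, and $\deg_i\bigl(\sum h_m[D_m]\bigr)=\sum q_{im}h_m$ for pluriharmonic functions $h_m$ on $\Delta$.
\item Suppose that $Q=Q'+\sum v_m[D_m]$ is pluriclosed, where $v_m\in L^1_{\mathrm{loc}}(\Delta)$ and $Q'$ is positive with no mass on the $D_m$. If $\deg_iQ=0$ for all $i$, then $v_m\geq0$ almost everywhere for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that, for $v\in\R^r$,
\begin{equation}\label{eq:matrix}
\sum_mq_{im}v_m\leq0\ \text{ for all }i\quad\Longrightarrow\quad v_m\geq0\ \text{ for all }m.
\end{equation}
Indeed, if $\lambda=\min_mv_m/a'_m$ is negative and attained at $i$, then~\eqref{eq:q} gives $\sum q_{im}v_m\geq\lambda\sum q_{im}a'_m>0$. Applying~\eqref{eq:matrix} to $\pm v$ shows that the matrix is invertible.

Fix $i$. Choose a Hermitian metric on $\OO_U(D_i)$ with Chern form $\gamma$, and let $\ell$ be the logarithm of the squared norm of the canonical section. Thus $[D_i]=\gamma+\ddc\ell$. The smooth closed form
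\[
\eta_s=\gamma+\ddc\ell_{[s]}
=\bigl(1-\kappa'(\ell+s)\bigr)\gamma+\tfrac{\ii}{2\pi}\kappa''(\ell+s)\,\partial\ell\wedge\dbar\ell
\]
and the function $\ell_{[s]}-\ell$ are supported in $\{\ell\leq1-s\}$. On compact sets, $\eta_s\geq-C\omega$ with $C$ independent of $s$.

Let $\psi\geq0$ be a test form of top degree on $\Delta$, and let $O\Subset U$ be a neighborhood of the compact set $t^{-1}(\Supp\psi)\cap\bigcup_mD_m$. For large $s$, the set $\{\ell\leq1-s\}\cap t^{-1}(\Supp\psi)$ misses $\partial O$. Hence
\[
\Phi_s=\mathbf 1_O\,\eta_s\wedge\omega^{k-1}\wedge t^*\psi
\]
is a closed test form. It differs from $[D_i]\wedge\omega^{k-1}\wedge t^*\psi$ by $\ddc$ of a compactly supported current. Therefore
\[
\langle Q,\Phi_s\rangle=\int_U\alpha\wedge\Phi_s=\int_\Delta(\deg_iQ)\,\psi,
\qquad
\langle v_m[D_m],\Phi_s\rangle=q_{im}\int_\Delta v_m\psi.
\]
This proves (1) and (2). In (3), the lower bound for $\eta_s$ and the absence of mass on $D_i$ give $\liminf_{s\to\infty}\langle Q',\Phi_s\rangle\geq0$. Hence $\sum_mq_{im}v_m\leq0$ almost everywhere, and~\eqref{eq:matrix} applies.
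\end{proof}

\section{Strict transforms of pluriclosed currents}\label{sec:strict}

The following theorem holds for arbitrary normal singularities. The normalization~\eqref{eq:mumford} in its proof imitates Mumford's numerical pullback of divisors on normal surfaces~\cite{Mumford}.

\begin{theorem}\label{thm:strict}
Let $T$ be a positive current on $X^\circ$ which is pluriclosed across $S$. Then its extension by zero $\wT$ is a positive pluriclosed current on $M$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:domination} and Theorem~\ref{thm:known}, $\wT$ exists, and $R=-\ddc\wT$ is a closed positive current supported on $E$. Let $P$ be one of the local currents given by Proposition~\ref{prop:domination}. Then
\[
\mathbf 1_EP=\sum_jf_j[E_j],
\]
where the $f_j$ are plurisubharmonic and nonnegative, hence locally bounded. Let $\iota_j:E_j\to M$ be the inclusion. Theorem~\ref{thm:known}(3), applied to $P-T$ outside $E$, gives
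\[
0\leq R\leq\sum_j\iota_{j*}\ddc f_j.
\]
Thus $R$ has no mass on proper analytic subsets of the $E_j$. By Federer's support theorem and Theorem~\ref{thm:known}(3), we can write $R=\sum_j\iota_{j*}R_j$, where $R_j$ is a closed positive $(1,1)$-current on $E_j$. Locally over $X$, it satisfies
\begin{equation}\label{eq:Rj}
R_j\leq\ddc f_j.
\end{equation}

Suppose that $R\neq0$. Among the indices with $R_j\neq0$, choose $j$ so that $B=\pi(E_j)$ has maximal dimension. We use the notation of Section~\ref{sec:negativity} near a point $b\in B^\circ$. By maximality, $R|_U$ is carried by the $D_m$.

A plurisubharmonic function on $D_m$ is constant on the compact connected fibers of $D_m\to\Delta$. By~\eqref{eq:Rj}, the part of $R$ on $D_m$ therefore involves only differentials of coordinates on $\Delta$. Since it is closed, it is the pullback of a closed positive current on $\Delta$. Hence there are plurisubharmonic functions $u_m$ on $\Delta$ such that
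\[
Q=\wT+\sum_mu_m[D_m]
\]
is pluriclosed on $U$. They are determined up to pluriharmonic functions. By Lemma~\ref{lem:negativity}(2), there is exactly one choice for which
\begin{equation}\label{eq:mumford}
\deg_iQ=0\qquad\text{for all }i.
\end{equation}
By uniqueness, these functions glue as $b$ varies. We obtain a plurisubharmonic function $u$ on $E_j\cap\pi^{-1}(B^\circ)$ with $\ddc u=R_j$.

We claim that $u$ is bounded above. Take any point of $B$, and let $P$ be the current of Proposition~\ref{prop:domination} over a neighborhood $V_1$ of that point. Over a neighborhood of $b\in B^\circ\cap V_1$, write $\mathbf 1_{D_m}P=f'_m[D_m]$, where $f'_m$ is a function on $\Delta$. Then
\[
P-Q=\Bigl(P-\wT-\sum_mf'_m[D_m]\Bigr)+\sum_m(f'_m-u_m)[D_m].
\]
The current in parentheses is positive and has no mass on the $D_m$. All degrees of $P-Q$ vanish, by~\eqref{eq:mumford} and Lemma~\ref{lem:negativity}(1). Lemma~\ref{lem:negativity}(3) gives $u_m\leq f'_m$. Thus $u\leq f_j$ over $B^\circ\cap V_1$. Since $f_j$ is locally bounded on all of $E_j\cap\pi^{-1}(V_1)$, the claim follows.

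Consequently $u$ extends to a plurisubharmonic function on the compact manifold $E_j$, and is constant. Hence $R_j$ is supported on a proper analytic subset of $E_j$, where it has no mass. This contradicts $R_j\neq0$.
\end{proof}

\section{Aeppli classes vanishing on the regular locus}\label{sec:aeppli}

Let $\ZZ$ be the space of smooth real closed $(n-1,n-1)$-forms with compact support in $X^\circ$. In this section and the next, $\alpha$ is a smooth real pluriclosed $(1,1)$-form on $M$ such that
\begin{equation}\label{eq:alpha}
\int_M\alpha\wedge\Phi=0\qquad\text{for all }\Phi\in\ZZ.
\end{equation}

\begin{lemma}\label{lem:primitive}
There is a smooth real $1$-form $\theta$ on $X^\circ$ with $\alpha=(\dd\theta)^{1,1}$.
\end{lemma}

\begin{proof}
Let $\mathcal F=\pi_*\Omega_M^{n-2}$. A compact analytic subset of dimension at most $n-2$ has a fundamental system of $(n-1)$-complete neighborhoods; this is due to Barlet, see~\cite{Demailly}. On such neighborhoods, $H^{n-1}$ of a coherent sheaf vanishes~\cite{AG}. Thus $H^{n-1}(S,\mathcal F|_S)=0$, where $\mathcal F|_S$ is the topological restriction. It follows that $H^n_c(X^\circ,\Omega^{n-2})$ injects into $H^n(X,\mathcal F)$, and has finite dimension.

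Consider the map $\theta\mapsto(\dd\theta)^{1,1}$ between Fr\'echet spaces of smooth real forms on $X^\circ$. Up to sign, its transpose is $\dd$, acting on real $(n-1,n-1)$-currents with compact support. Let $\Gamma$ be any real compactly supported current of degree $2n-2$. If the class of $\Gamma^{n-2,n}$ in $H^n_c(X^\circ,\Omega^{n-2})$ is zero, say $\Gamma^{n-2,n}=\dbar\Lambda$, then $\Gamma-\dd(\Lambda+\overline\Lambda)$ has bidegree $(n-1,n-1)$. Since $H_c^{2n-1}(X^\circ,\R)$ also has finite dimension, the range of the transpose has finite codimension among the closed compactly supported currents of degree $2n-1$. By the open mapping theorem for duals of Fr\'echet--Schwartz spaces, this range is closed.

By the closed range theorem, a smooth form is therefore equal to some $(\dd\theta)^{1,1}$ as soon as it annihilates all closed $(n-1,n-1)$-currents with compact support in $X^\circ$. Any such real current is an element of $\ZZ$ plus $\ddc$ of a compactly supported current. Hence $\alpha$ annihilates it.
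\end{proof}

On each coordinate ball $W\subset M$, choose a smooth real $1$-form $\theta_W$ with $\alpha=(\dd\theta_W)^{1,1}$. The closed form $\dd\theta-\dd\theta_W$ has no $(1,1)$-component, so
\begin{equation}\label{eq:rho}
\dd\theta=\dd\theta_W+\rho_W+\overline{\rho}_W
\end{equation}
for a closed holomorphic $2$-form $\rho_W$ on $W\setminus E$. The differences $\rho_W-\rho_{W'}$ are holomorphic on $W\cap W'$.

\begin{lemma}\label{lem:meromorphic}
Each $\rho_W$ is meromorphic on $W$.
\end{lemma}

\begin{proof}
Put $\sigma=(\dd\theta)^{2,0}$, so that $\dbar\sigma=-\partial\alpha$. Let $V\subset X$ be a small Stein open set, and let $h\not\equiv0$ be a holomorphic function on $V$ vanishing on $S$. The coherent sheaf $R^1\pi_*\Omega^2_M$ is supported on $S$. Hence $h^m\partial\alpha=\dbar\tau$ on $\pi^{-1}(V)$ for some $m$ and some smooth $\tau$.

The form $h^m\sigma+\tau$ is holomorphic on $V\setminus S$. Its coefficients with respect to the differentials of a finite projection to $\C^n$ are meromorphic on $V\setminus S$, and extend meromorphically to $V$ by Levi's theorem. Thus it is meromorphic on $\pi^{-1}(V)$. It differs from $h^m\rho_W$ by the form $\tau+h^m(\dd\theta_W)^{2,0}$, which is holomorphic across $E$.
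\end{proof}

The next proposition is a version of the dimension principle for residue currents; compare~\cite{AW}.

\begin{proposition}\label{prop:orthogonal}
For every smooth closed $(n-1,n-1)$-form $\Omega$ on $X$,
\[
\int_M\alpha\wedge\pi^*\Omega=0.
\]
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the sheaf of ideals of smooth forms on $M$ generated by the products $\varphi\wedge\overline{\varphi'}$, where $\varphi$ and $\varphi'$ are holomorphic forms whose pullbacks to all $E_j$ vanish. Where $E=\{z_1\cdots z_r=0\}$, it is generated by the forms
\begin{equation}\label{eq:generators}
e_1\wedge\dots\wedge e_r\wedge\overline{e'_1}\wedge\dots\wedge\overline{e'_r},
\qquad e_i,e'_i\in\{z_i,\dd z_i\}.
\end{equation}
Locally $\Omega=\sum\Omega_{IJ}\,\dd w_I\wedge\dd\overline w_J$ in ambient coordinates, with $|I|=|J|=n-1$. Since $\dim\pi(E_j)\leq n-2$, the forms $\dd w_I$ pull back to zero on $E_j$. Thus $\pi^*\Omega$ is a section of $\mathcal N$.

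The linear span of the homogeneous forms~\eqref{eq:generators} is preserved by $\dd$ and by contraction with the Euler vector field. The radial homotopy operator therefore preserves $\mathcal N$, and the stalks of $(\mathcal N,\dd)$ at points of $E$ are acyclic. Hence the subcomplex of forms vanishing near $E$ is quasi-isomorphic to $\mathcal N$. Both complexes consist of fine sheaves, so
\[
\pi^*\Omega=\Psi+\dd\Xi,
\]
where $\Psi$ is a closed form with compact support in $X^\circ$ and $\Xi$ is a global section of $\mathcal N$.

Let $[\rho_W]$ be the principal value current of $\rho_W$~\cite{HerreraLieberman}. It is independent of coordinates, and $\partial[\rho_W]=[\partial\rho_W]=0$. The currents $\dd\theta_W+[\rho_W]+\overline{[\rho_W]}$ glue to a current $\Sigma$ on $M$ which extends $\dd\theta$ and has $(1,1)$-component $\alpha$. Locally, $\dd\Sigma$ is the sum of $\dbar[\rho_W]$ and its conjugate. Each term of $\dbar[\rho_W]$ contains a factor $\dbar[z_i^{-m}]$ for some $i\leq r$, and this factor is annihilated by $\overline z_i$ and by $\dd\overline z_i$. Hence $\dd\Sigma\wedge\Xi=0$, and
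\[
\int_M\alpha\wedge\pi^*\Omega=\langle\Sigma,\Psi+\dd\Xi\rangle=\int_{X^\circ}\dd\theta\wedge\Psi=0.\qedhere
\]
\end{proof}

\section{Rationality in codimension two removes the poles}\label{sec:poles}

The argument of this section is in the spirit of the extension theorems for differential forms of van Straten--Steenbrink~\cite{SvS} and Flenner~\cite{Flenner}. Neither $M$ nor the $E_j$ need be K\"ahler, so we replace the usual purity argument by a sum of squares resembling Garland's formula~\cite{Garland}. We also use the Bogomolov--Sommese vanishing theorem~\cite[Corollary~6.9]{EV} in the following form. If $D$ is a simple normal crossing divisor on a projective manifold $F$ of dimension at least two, and $L$ is a big line bundle, then
\begin{equation}\label{eq:BS}
H^0\bigl(F,\Omega^1_F(\log D)\otimes L^{-1}\bigr)=0.
\end{equation}

\begin{proposition}\label{prop:poles}
Suppose that $X$ is rational in codimension two and that $\alpha$ satisfies~\eqref{eq:alpha}. Then the Aeppli class of $\alpha$ is a real linear combination of the classes of the $E_j$.
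\end{proposition}

\begin{proof}
We show in several steps that the forms $\rho_W$ are holomorphic.

\smallskip
\noindent\emph{Step 1: general surface sections.}
Let $B$ be a component of $S$ of dimension $n-2$, and let $b\in B^\circ$ lie outside the support of $R^1\pi_*\OO_M$. With $t$ as in Section~\ref{sec:negativity}, the set $Y=t^{-1}(b)$ is a smooth surface near the compact curve $C=E\cap Y=\pi^{-1}(b)$. It is transverse to all strata. We claim that the restrictions $\rho_W|_Y$ are holomorphic.

Their polar parts define a section of $K_Y(\Gamma)/K_Y=\omega_\Gamma$, where $\Gamma=mC$ and $m$ is large. Since $\pi^{-1}(b)$ has dimension one, $R^2\pi_*$ of the ideal sheaf of $\Gamma$ in $M$ vanishes at $b$. Thus $H^1(\Gamma,\OO_\Gamma)$ is a quotient of $(R^1\pi_*\OO_M)_b=0$. By duality, $H^0(\Gamma,\omega_\Gamma)=0$, which proves the claim.

\smallskip
\noindent\emph{Step 2: the poles are logarithmic.}
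Let $G=\sum m_lE_l$ be the smallest effective divisor such that all $\rho_W$ are sections of $\Omega^2_M(\log E)\otimes\OO_M(G)$. Suppose that $G\neq0$, and choose $j$ for which $\lambda=m_j/a_j$ is maximal. Since $m_j\geq1$, the $\rho_W$ induce a single nonzero section of this bundle over $E_j$. Let
\[
\phi\in H^0\bigl(E_j,\Omega^1_{E_j}(\log E'_j)\otimes\OO_M(G)\bigr),
\qquad E'_j=(E-E_j)|_{E_j},
\]
be its residue. Near a general point of $E_j=\{z=0\}$, write
\[
\rho_W=z^{-m_j}\Bigl(\frac{\dd z}z\wedge\phi'+\psi'\Bigr),
\]
where $\phi'$ and $\psi'$ are holomorphic and do not contain $\dd z$. The equation $\dd\rho_W=0$ gives $\dd\phi'+m_j\psi'=0$ on $E_j$. Hence $\phi\neq0$.

Let $F$ be a connected component of a general fiber of $E_j\to B=\pi(E_j)$ on which $\phi$ does not vanish identically. Since
\[
-G=-\lambda A+\sum_{l\neq j}(\lambda a_l-m_l)E_l,
\]
the line bundle $L=\OO_M(-G)|_F$ is the sum of an ample and an effective $\mathbb Q$-divisor, so it is big. Consider the exact sequence
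\[
0\longrightarrow(L^{-1})^{\oplus\dim B}\longrightarrow\Omega^1_{E_j}(\log E'_j)|_F\otimes L^{-1}
\longrightarrow\Omega^1_F(\log E'_j|_F)\otimes L^{-1}\longrightarrow0.
\]
If $\dim F\geq2$, the image of $\phi$ on the right vanishes by~\eqref{eq:BS}. If $\dim F=1$, this image is the leading polar coefficient of $\rho_W|_Y$ along $F$, and it vanishes by Step~1. Since $H^0(F,L^{-1})=0$, we get $\phi|_F=0$, a contradiction. Therefore $G=0$.

\smallskip
\noindent\emph{Step 3: the double residues vanish.}
The residues of the $\rho_W$ along $E_j$ now define a closed logarithmic $1$-form $\phi_j$ on $E_j$. Let $\gamma$ be a loop in $E_j\setminus E'_j$. Integrate~\eqref{eq:rho} over a tube around $\gamma$ and let the radius tend to zero. The left side gives zero, so $2\pi\ii\int_\gamma\phi_j$ has vanishing real part. Thus all periods of $\phi_j$ are real.

Let $r_{jl}$ be the residue of $\phi_j$ along $E_j\cap E_l$, with $r_{jl}=0$ if $j=l$ or if the intersection is empty. These constants are purely imaginary, and $r_{jl}=-r_{lj}$. Put $x_{jl}=\ii\,r_{jl}/(a_ja_l)\in\R$. The residue theorem on $E_j$ gives
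\begin{equation}\label{eq:residue}
\sum_mx_{jm}\,a_m\,c_1(E_m)|_{E_j}=0\qquad\text{in }H^2(E_j,\R).
\end{equation}

Suppose that some $x_{jl}$ is nonzero. Let $B$ have maximal dimension $e$ among the sets $\pi(E_j\cap E_l)$ with $x_{jl}\neq0$. By Step~1, $e\leq n-3$. Fix $b\in B^\circ$. For every pair with $x_{jl}\neq0$, the set $F_{jl}=E_j\cap E_l\cap\pi^{-1}(b)$ is either empty or a projective manifold of dimension $n-2-e\geq1$, and at least one of these sets is nonempty. Define the curve class
\[
C_{jl}=a_ja_l\,c_1(-A)^{n-3-e}\cap[F_{jl}]\in H_2(F_{jl},\R).
\]
For each set of three distinct indices containing such a pair, put
\[
w_{jlm}=a_ja_la_m\int_{E_j\cap E_l\cap E_m\cap\pi^{-1}(b)}c_1(-A)^{n-3-e}\geq0.
\]
These numbers are symmetric in the indices. If $x_{jl}\neq0$, transversality gives $a_mE_m\cdot C_{jl}=w_{jlm}$ for $m\neq j,l$, and hence
\[
(a_jE_j+a_lE_l)\cdot C_{jl}=A\cdot C_{jl}-\sum_{m\neq j,l}w_{jlm}.
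\]
Evaluate~\eqref{eq:residue} on $\sum_lx_{jl}C_{jl}$ and sum over $j$. Using $x_{jl}=-x_{lj}$, we find
\begin{align*}
0&=\sum_{j<l}x_{jl}^2\,(a_jE_j+a_lE_l)\cdot C_{jl}+\sum_{j,l,m\text{ distinct}}x_{jl}x_{jm}w_{jlm}\\
&=\sum_{j<l}x_{jl}^2\,A\cdot C_{jl}-\sum_{j<l<m}w_{jlm}\,(x_{jl}+x_{lm}+x_{mj})^2.
\end{align*}
The last expression is negative, because $A\cdot C_{jl}<0$ whenever $F_{jl}\neq\emptyset$. This contradiction shows that all $r_{jl}$ vanish.

\smallskip
\noindent\emph{Step 4: conclusion.}
Each $\phi_j$ is now a closed holomorphic $1$-form on $E_j$ with real periods. Its imaginary part is the differential of a pluriharmonic function on a compact manifold, so $\phi_j=0$. Hence the $\rho_W$ are holomorphic. By~\eqref{eq:rho}, $\dd\theta$ extends to a smooth closed real $2$-form on $M$ with $(1,1)$-component $\alpha$. Its de Rham class lies in the kernel of $H^2(M,\R)\to H^2(M\setminus E,\R)$, which is spanned by the classes of the $E_j$. Taking $(1,1)$-components proves the proposition.
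\end{proof}

\section{Proofs of the existence theorems}\label{sec:proofs}

We begin with a singular form of the duality argument of Harvey--Lawson~\cite{HarveyLawson} and Michelsohn~\cite{Michelsohn}.

\begin{lemma}\label{lem:HB}
Let $\mathcal C\subset\ZZ$ be a nonempty convex set. Then one of the following holds.
\begin{enumerate}
\item There are $\Phi\in\mathcal C$ and a smooth real form $\Theta$ on $X$ such that $\Phi+\ddc\Theta$ is strictly positive on $X$.
\item There is a nonzero positive current $T$ on $X^\circ$, pluriclosed across $S$, with $\langle T,\Phi\rangle\leq0$ for all $\Phi\in\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many closed embeddings $V_a\hookrightarrow W_a$ of open subsets of $X$ into Euclidean domains, and compact sets $K_a\subset V_a$ covering $X$. Let $\mathbb G$ be the disjoint union over $a$ of the sets of pairs $(x,v)$, where $x\in K_a$ and $v$ is a decomposable $(n-1)$-vector of unit length in the Zariski tangent space $T_xX$. This is a compact space.

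By evaluation on $\ii^{\,(n-1)^2}v\wedge\overline v$, with the sign normalized so that positive forms take nonnegative values, elements of $\ZZ$ define continuous real functions on $\mathbb G$. So do real $(n-1,n-1)$ test forms on any $W_a$. Let $\mathcal L\subset C^0(\mathbb G)$ be the subspace given by the sums $\sum_a\ddc\Theta_a$, where $\Theta_a$ is a real test form on $W_a$.

Suppose that some $\Phi+\sum\ddc\Theta_a$ with $\Phi\in\mathcal C$ is positive on $\mathbb G$. Near a point $x$, embed $X$ in a manifold $W$ with $T_xW=T_xX$. The embeddings into the $W_a$ extend locally to holomorphic maps on $W$. Pulling back the $\Theta_a$, we obtain an ambient representative which is strictly positive at $x$, hence near $x$. Thus (1) holds.

Otherwise, the Hahn--Banach theorem gives a probability measure $\mu$ on $\mathbb G$ which annihilates $\mathcal L$ and is nonpositive on $\mathcal C$. It defines a positive pluriclosed current of bidimension $(n-1,n-1)$ on each $W_a$. By Theorem~\ref{thm:known}(1), these currents have no mass on $S$, so $\mu$ has no mass over $S$. Hence $\mu$ defines a nonzero positive current $T$ on $X^\circ$. By a partition of unity, every smooth real $(n-2,n-2)$-form on $X$ is a sum $\sum\Theta_a$. Therefore $T$ is pluriclosed across $S$, and (2) holds.
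\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $T$ be any positive current on $X^\circ$ which annihilates $\ZZ$. It is pluriclosed across $S$, so $\wT$ is pluriclosed on $M$ by Theorem~\ref{thm:strict}. A smooth representative $\alpha$ of its Aeppli class satisfies~\eqref{eq:alpha}. Lemma~\ref{lem:primitive} then shows that $T$ is Aeppli exact on $X^\circ$. Conversely, Aeppli exact currents on $X^\circ$ annihilate $\ZZ$. Thus (2) says precisely that every such $T$ is zero.

Assume (1), and let $\Omega$ be a balanced form. For $T$ and $\alpha$ as above, Proposition~\ref{prop:orthogonal} gives
\[
\int_{X^\circ}T\wedge\Omega=\langle\wT,\pi^*\Omega\rangle=\int_M\alpha\wedge\pi^*\Omega=0.
\]
Hence $T=0$, and (2) holds. If (2) holds, Lemma~\ref{lem:HB} with $\mathcal C=\ZZ$ gives (3). Finally, (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
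Compact balanced spaces belong to $\Bclass$ by~\cite[Theorem~1.1]{FX}. Conversely, let $X\in\Bclass$. Then $M$ is balanced, since balancedness of compact manifolds is a bimeromorphic invariant~\cite{AB95,AB96}.

Let $T$ be a positive Aeppli exact current on $X^\circ$. By Theorem~\ref{thm:strict} and Proposition~\ref{prop:poles}, there are real numbers $c_j$ such that
\[
Q=\wT+\sum_jc_j[E_j]
\]
is Aeppli exact on $M$. Suppose that some $c_j$ is negative, and choose such an index for which $B=\pi(E_j)$ has maximal dimension. Over a neighborhood of a point of $B^\circ$, the components of $E$ other than the $D_m$ have images of larger dimension, so their coefficients are nonnegative. Parts (1) and (3) of Lemma~\ref{lem:negativity} now give $c_j\geq0$, a contradiction.

Thus $Q$ is positive. Pairing it with a balanced form on $M$ shows that $Q=0$, so $T=0$. By Theorem~\ref{thm:criterion}, $X$ is balanced.
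\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $X$ and $X'$ are isomorphic in codimension one, choose $S$ and $S'$ as in Theorem~\ref{thm:criterion} with $X\setminus S\simeq X'\setminus S'$. Condition (2) of that theorem is then the same for both spaces. The other assertions follow from Theorem~\ref{thm:descent}, because $\Bclass$ is bimeromorphically invariant and contains the compact K\"ahler manifolds.
\end{proof}

\begin{corollary}\label{cor:cone}
Suppose that $X$ is rational in codimension two. A class $\xi\in H^{n-1,n-1}_{BC}(M,\R)$ contains the pullback of a balanced form on $X$ if and only if $\xi\cdot[E_j]=0$ for all $j$ and $\xi\cdot P>0$ for every positive pluriclosed $(1,1)$-current $P$ on $M$ which is not supported on $E$.
\end{corollary}

\begin{proof}
The pullback of a balanced form is semipositive, is strictly positive outside $E$, and restricts to zero on each $E_j$. The conditions are therefore necessary.

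Conversely, Proposition~\ref{prop:poles} and the duality between Bott--Chern and Aeppli cohomology show that every class orthogonal to the $E_j$ has a representative $\Phi\in\ZZ$. Apply Lemma~\ref{lem:HB} to $\mathcal C=\{\Phi\}$. By Theorem~\ref{thm:strict}, the second alternative would give a current $P=\wT$ violating the hypothesis. Hence some $\Phi+\ddc\Theta$ is a balanced form on $X$, and its pullback lies in $\xi$.
\end{proof}

\section{The condition in codimension two cannot be dropped}\label{sec:example}

Fu--Xia~\cite[Section~8]{FX} deduce from a theorem of Moishezon that Grauert's surface~\cite{Grauert} is not balanced. Theorem~\ref{thm:criterion} predicts an obstructing current on its regular locus. This current can be written down, and it persists in products.

\begin{proposition}
For every $n\geq2$, there is a compact normal space of dimension $n$ which has a projective resolution and a singular locus of codimension two, and which is not balanced.
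\end{proposition}

\begin{proof}
Let $C$ be a compact curve of genus two, let $L=\OO_C(p)$ for a point $p$, and choose $0\neq\xi\in H^1(C,L)$. Let $q:Y^\circ\to C$ be the $L$-torsor with class $\xi$. Adding a section at infinity gives a projective ruled surface $\widetilde Y$ in which this section has self-intersection $-1$. Grauert's surface $Y$ is obtained by contracting the section to a normal singular point, so that $Y_{\reg}=Y^\circ$.

By Serre duality, there is $\tau\in H^0(C,K_C\otimes L^{-1})$ such that $\tau\xi\in H^1(C,K_C)$ is the class of an area form $\omega_C$. The pullback of a torsor to its own total space has a tautological section, so $q^*\xi=0$. Hence $q^*\omega_C=\dbar\gamma$ for a smooth $(1,0)$-form $\gamma$ on $Y^\circ$, and
\[
q^*\omega_C=(\dd\operatorname{Re}\gamma)^{1,1}.
\]
This is a nonzero positive Aeppli exact form on $Y^\circ$, and so is its pullback to $Y^\circ\times\mathbb P^{n-2}$. By Theorem~\ref{thm:criterion}, the space $Y\times\mathbb P^{n-2}$ is not balanced, although its resolution $\widetilde Y\times\mathbb P^{n-2}$ is projective.
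\end{proof}

\end{document}
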